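\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amssymb}

\title{A Short Proof of the Existence Theorem for Subdominant Solutions
of an Ordinary Differential Equation of Order 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\def\a{{\underline a}}
\def\C{\mathbb{C}}
\def\Lap{\mathcal{L}}

\begin{document}

\maketitle

\begin{abstract}
Let $P_m(x,\a)$ be a monic polynomial of degree $m$ with coefficients
$\a\in\C^m$. We give a short proof of the main existence theorem of
Delabaere and Rasoamanana: the equation $x^2\Phi''=P_m(x,\a)\Phi$ has a
unique normalized subdominant solution, which is entire in $\a$ and has a
complete asymptotic expansion for $|\arg x|<3\pi/m$. We group the
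coefficients of the formal solution in blocks of length $m$. The Borel
transform then solves a system $(\zeta+A)F'+BF=0$ with constant matrices,
and its Laplace transform yields the solution on the whole sector, for all
$\a$ at once. Borel summability and resurgence follow from the same system.
\end{abstract}

\section{Introduction}

Sibuya's theory \cite{Sib} of the equation $\Phi''=P(x)\Phi$, with $P$ a
polynomial, is built on one solution. It decays along the positive axis,
keeps its asymptotic expansion in three adjacent Stokes sectors, and is entire
in the coefficients of $P$. The Stokes multipliers and their functional
relations are derived from it, and they lead in turn to spectral results such
as \cite{Shin}.

Delabaere and Rasoamanana \cite{DR} develop this theory for
$$
\frac{d^2\Phi}{dx^2}=\frac{P_m(x,\a)}{x^2}\,\Phi,\qquad
P_m(x,\a)=x^m+a_1x^{m-1}+\cdots+a_m,
\leqno{(\mathfrak{E}_m)}
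$$
where $m\ge1$ and $\a=(a_1,\dots,a_m)\in\C^m$. Our purpose is to give a
simpler proof of their main existence theorem \cite[Theorem 2.1]{DR}. That
theorem extends one of Hsieh and Sibuya \cite{HS}, and \cite{DR} attributes
earlier proofs to Mullin \cite{Mul} and Bakken \cite{Bak}.

The usual proofs of such theorems solve an integral equation by iteration.
Sibuya derives his from a Riccati equation. The most direct current approach
uses a linear Volterra equation; see Olver \cite{Olv}, the Levinson type
theorem of Cotti, Guzzetti and Masoero \cite{CGM}, and \cite{DM,Lit} for
special potentials. There one chooses paths on which the kernel can be
bounded, proves convergence of the iteration uniformly in the parameters,
extends the estimate to the maximal sector, and passes from the leading term to
the full expansion. The proof in \cite{DR} gives Borel summability as well.
It uses a Green-Liouville transformation for each parity of $m$, an infinite
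family of convolution equations, and a majorant equation.

The proof below needs no integral equation, no Green-Liouville transformation
and no separation of cases. Once the exponential and power factors of the
expected solution are removed, the equation is still polynomial in $x^{1/2}$.
Sorting exponents modulo $m$ and taking a Borel transform therefore turns it
into
$$
(\zeta+A)F'+BF=0,\qquad \det(\zeta+A)=\zeta^m(\zeta+2)^m,
$$
with $A$ and $B$ independent of $\zeta$. The opening of the sector is read off
from this determinant. Since $F$ grows only polynomially, its Laplace integral
converges in the whole sector for every $\a$, and integration by parts gives
all terms of the expansion. Besides Cauchy's theorem and inequalities, we use
only Gronwall's lemma and the fact that solutions of a linear holomorphic
system continue along any path avoiding its singular points, holomorphically
in the initial data and the parameters.

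The two devices are classical. Sorting exponents is the rank reduction of
Poincar\'e and Turrittin \cite{Tur,Lutz}. The Laplace correspondence between
$zV'=(zA+B)V$ and the system above goes back to Poincar\'e and Birkhoff
\cite{Bir}; see also \cite{BJL}. The closest argument we know is the sketch by
Loday-Richaud and Remy \cite[\S 2.4]{LR}, for equations of level one. It also
continues the Borel transform by means of a differential equation, and it
obtains convergence from Ramis's index theorem. Remy \cite{Rem} treats systems
with an arbitrary single level by rank reduction. Our contribution is to
combine these devices for $(\mathfrak{E}_m)$ so that no general theorem on
irregular singular points is needed. The argument depends on the coefficients
being polynomial, whereas the Volterra method applies to wider classes of
equations.

Section \ref{sec2} states the theorem and recalls how the Stokes-Sibuya
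coefficients come out of it. Section \ref{sec3} contains the whole proof.
Section \ref{sec4} is a complement, in which we recover summability and
resurgence in the variable used in \cite{DR}. Appendix \ref{secA} works out
$m=1$ and $m=2$.

\section{Solutions of $(\mathfrak{E}_m)$ near infinity: the classical
statement}\label{sec2}

\subsection{The existence theorem}

The variable $x$ lives on the universal covering of $\C^\star$, with $\ln x$
real for $\arg x=0$.

\begin{notation}
Define polynomials $b_{\frac m2-k}\in\C[\a]$ by the expansion at infinity
$$
\sqrt{P_m(x,\a)}=\sum_{k\ge0}b_{\frac m2-k}(\a)\,x^{\frac m2-k},\qquad
b_{\frac m2}=1,
$$
and put $b_0=0$ if $m$ is odd. Set
$$
S(x,\a)=\sum_{0\le k<\frac m2}\frac{b_{\frac m2-k}(\a)}{\frac m2-k}\,
x^{\frac m2-k},\qquad r(\a)=\frac12-\frac m4-b_0(\a),
$$
and $\Sigma_0=\{|x|>0,\ |\arg x|<3\pi/m\}$.
\end{notation}

\begin{thm}[{\cite[Theorem 2.1]{DR}}]\label{main}
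Exactly one solution $\Phi_0(x,\a)$ of $(\mathfrak{E}_m)$ has property 1
below. It also has properties 2 and 3.
\begin{enumerate}
\item $\Phi_0$ is holomorphic in $\Sigma_0$, and
$$\Phi_0(x,\a)\sim x^{r(\a)}e^{-S(x,\a)}\phi_0(x,\a)$$
as $x\to\infty$, uniformly on strict subsectors of $\Sigma_0$ and for $\a$ in
compact sets. Here $\phi_0\in\C[\a][[x^{-1/2}]]$ has constant term $1$, and
$\phi_0\in\C[\a][[x^{-1}]]$ if $m$ is even.
\item $\Phi_0$ continues to a holomorphic function of $(x,\a)$ on
$\widetilde{\C^\star}\times\C^m$.
\item With the same uniformity as in 1,
$$
\Phi_0'(x,\a)\sim\frac{d}{dx}\bigl(x^{r}e^{-S}\phi_0\bigr)
=x^{r+\frac m2-1}e^{-S}\bigl(-1+O(x^{-1/2})\bigr).
$$
\end{enumerate}
\end{thm}

\subsection{Stokes-Sibuya coefficients}

Before the proof, we recall from \cite{Sib,DR} how the theorem is used. Let
$\omega=e^{2i\pi/m}$ and $\omega.\a=(\omega a_1,\dots,\omega^ma_m)$. Since
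$P_m(\omega x,\omega.\a)=P_m(x,\a)$, every
$\Phi_k(x,\a)=\Phi_0(\omega^kx,\omega^k.\a)$, $k\in\mathbb Z$, solves
$(\mathfrak{E}_m)$.

\begin{cor}
There are entire functions $C_k(\a)$, $\widetilde C_k(\a)$ such that
$\Phi_{k-1}=C_k\Phi_k+\widetilde C_k\Phi_{k+1}$. If
$\mathfrak S_k=\left(\begin{smallmatrix}C_k&\widetilde C_k\\1&0
\end{smallmatrix}\right)$, then $\mathfrak S_0\cdots\mathfrak S_{m-1}$ is the
inverse of the monodromy matrix of $(\Phi_{-1},\Phi_0)$ around the origin. Its
trace is $-2\cos\pi\nu$, where $\nu^2=1+4a_m$.
\end{cor}

\begin{proof}
We have $S(\omega x,\omega.\a)=-S(x,\a)$ and $r(\a)+r(\omega.\a)=1-m/2$.
Letting $x\to\infty$ on $\arg x=-\pi/m$ in theorem \ref{main}, we find
$\Phi_0\Phi_1'-\Phi_0'\Phi_1=2\omega^{r(\omega.\a)}\neq0$. By symmetry, the
Wronskian of $\Phi_k,\Phi_{k+1}$ never vanishes, and Cramer's rule gives entire
$C_k,\widetilde C_k$. The product $\mathfrak S_0\cdots\mathfrak S_{m-1}$ sends
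the column $(\Phi_{m-1},\Phi_m)(x)=(\Phi_{-1},\Phi_0)(e^{2i\pi}x)$ to
$(\Phi_{-1},\Phi_0)(x)$. Finally, the origin is a regular singular point with
exponents $(1\pm\nu)/2$, so the monodromy has eigenvalues $-e^{\pm i\pi\nu}$.
\end{proof}

\section{Solutions of $(\mathfrak{E}_m)$ near infinity: the Laplace point of
view}\label{sec3}

\begin{notation}
We put
$$
z=\frac2m\,x^{m/2},\qquad t=z^{1/m},\qquad
D=z\frac d{dz}=\frac2m\,x\frac d{dx}.
$$
Thus $t$ is a positive multiple of $x^{1/2}$, $Dt^j=\frac jm t^j$, and
$\Sigma_0=\{|\arg z|<3\pi/2\}$. We write $K$ for an arbitrary closed ball of
$\C^m$. All estimates are uniform for $\a\in K$.
\end{notation}

\subsection{The formal solution}

Let $Q=xS'+b_0$. This is the sum of the terms of $\sqrt{P_m}$ with nonnegative
exponent. Hence $\frac2mQ$ is a monic polynomial of degree $m$ in $t$, and
$P_m-Q^2$ is a polynomial of degree less than $m$ in $t$. The function
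$E=x^re^{-S}$ satisfies $DE=-qE$, with $q=\frac2mQ+\frac12-\frac1m$.

Equation $(\mathfrak{E}_m)$ reads $D^2\Phi-\frac2mD\Phi=\frac4{m^2}P_m\Phi$.
Setting $\Phi=Eu$ replaces $D$ by $D-q$, and gives
\begin{equation}\label{equ}
D^2u=p\,Du+g\,u,
\end{equation}
where
\begin{align*}
p&=\frac4mQ+1=2t^m+\sum_{j=1}^mp_jt^{m-j},\\
g&=\frac4{m^2}(P_m-Q^2)+\frac2m(DQ-Q)+\frac1{m^2}-\frac14
=\sum_{j=1}^mg_jt^{m-j},
\end{align*}
with $p_j,g_j\in\C[\a]$.

\begin{lem}\label{formal}
Equation (\ref{equ}) has a formal solution $\widehat u=\sum_{n\ge0}c_nt^{-n}$
with $c_0=1$ and $c_n\in\C[\a]$. If $m$ is even, then $c_n=0$ for odd $n$.
There is a constant $M$ such that $|c_n|\le M^n\lfloor n/m\rfloor!$ on $K$.
\end{lem}

\begin{proof}
Put $c_n=0$ for $n<0$. Comparing the coefficients of $t^{m-n}$ in (\ref{equ})
gives
\begin{equation}\label{rec}
2n\,c_n=\sum_{j=1}^m\bigl(mg_j-(n-j)p_j\bigr)c_{n-j}
-\frac{(n-m)^2}{m}\,c_{n-m}.
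\end{equation}
This holds trivially for $n\le0$ and determines $c_n$ for $n\ge1$. For even
$m$, the $p_j$ and $g_j$ with odd $j$ vanish, hence so do the $c_n$ with odd
$n$. Finally, for $n\ge1$,
$$
|c_n|\le\sum_{j=1}^m(m|g_j|+|p_j|)\,|c_{n-j}|+\lfloor n/m\rfloor\,|c_{n-m}|,
$$
and the bound follows by induction with $M=1+\max_K\sum_j(m|g_j|+|p_j|)$.
\end{proof}

\subsection{The system in the Borel plane}

For the column $y=(u,Du)$, equation (\ref{equ}) becomes $Dy=Ny$, where
$$
N=\begin{pmatrix}0&1\\g&p\end{pmatrix}=\sum_{j=0}^mN_jt^{m-j},\qquad
N_0=\begin{pmatrix}0&0\\0&2\end{pmatrix}.
$$
We look for $y$ in the form $\Pi V$, where $V$ has $2m$ components and
$\Pi=(I,\,t^{-1}I,\,\dots,\,t^{1-m}I)$, with $I$ the $2\times2$ identity
matrix. Put $N_j=0$ for $j\notin[0,m]$, and define $A$ and $B$, polynomial in
$\a$, by their $2\times2$ blocks:
$$
A_{lk}=N_{l-k},\qquad B_{lk}=N_{m+l-k}+\frac km\,\delta_{lk}I
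\qquad(0\le l,k<m).
$$
Then $N\Pi-D\Pi=\Pi(zA+B)$, because the $k$-th block of each side is
$\sum_jN_jt^{m-j-k}+\frac kmt^{-k}I$. Consequently
\begin{equation}\label{key}
(D-N)(\Pi V)=\Pi\bigl(DV-(zA+B)V\bigr).
\end{equation}

The formal solution is $(\widehat u,D\widehat u)=\sum y_nt^{-n}$, with
$y_n=(c_n,-\frac nmc_n)$. Let $v_n$ be the column obtained by stacking
$y_{mn},\dots,y_{mn+m-1}$, so that
$(\widehat u,D\widehat u)=\Pi\sum_{n\ge0}v_nz^{-n}$. The map $\Pi$ is
injective on formal Laurent series in $z^{-1}$, since its blocks produce
exponents of $t$ in distinct classes modulo $m$. So (\ref{key}) shows that
$\sum v_nz^{-n}$ solves $DV=(zA+B)V$, that is,
\begin{equation}\label{recv}
Av_0=0,\qquad Av_{n+1}+(n+B)v_n=0\quad(n\ge0).
\end{equation}

\begin{lem}\label{borel}
The series $F(\zeta,\a)=\sum_{n\ge0}v_n\zeta^n/n!$ converges near $\zeta=0$,
satisfies
\begin{equation}\label{sys}
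(\zeta+A)F'+BF=0,
\end{equation}
and extends holomorphically to $(\C\setminus(-\infty,-2])\times\C^m$. On each
sector $|\arg\zeta|\le\pi-\delta$, $\delta>0$, the function $F$ and each of its
derivatives have polynomial growth.
\end{lem}

\begin{proof}
By lemma \ref{formal}, the series converges uniformly for $\a\in K$ and
$|\zeta|\le\frac12M^{-m}$. Equation (\ref{sys}) restates the recurrence in
(\ref{recv}). The matrix $A$ is block triangular with diagonal blocks $N_0$, so
$\det(\zeta+A)=\zeta^m(\zeta+2)^m$. Thus (\ref{sys}) is singular only at $0$
and $-2$, and continuation along the rays from $0$ gives the extension.

For $|\zeta|>2\max_K\|A\|$, equation (\ref{sys}) yields
$\|F'\|\le2\|B\|\,\|F\|/|\zeta|$. Gronwall's lemma along rays gives polynomial
growth of $F$. Cauchy's inequalities, in a slightly larger sector, give it for
the derivatives.
\end{proof}

\subsection{Proof of theorem \ref{main}}

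For $|\arg z|<3\pi/2$, choose $\alpha$ with $|\alpha|<\pi$ and
$|\alpha+\arg z|<\pi/2$, for instance $\alpha=-\frac23\arg z$. For $G=F^{(n)}$
or $G=\zeta F'$, set
$$
\Lap G(z)=z\int_0^{\infty e^{i\alpha}}e^{-z\zeta}G(\zeta)\,d\zeta .
$$
By lemma \ref{borel} and Cauchy's theorem, the integral converges and does not
depend on the choice of $\alpha$. The function $\Lap G$ is holomorphic on
$\Sigma_0\times\C^m$. It is bounded for $|z|\ge1$ in each strict subsector,
because for $\alpha=-\frac23\arg z$ we have
$|e^{-z\zeta}|=\exp(-|z\zeta|\cos(\frac13\arg z))$. Integration by parts gives
\begin{equation}\label{rules}
\Lap G=G(0)+z^{-1}\Lap G',\qquad \Lap(\zeta F')=-D\Lap F .
\end{equation}

\medskip\noindent{\em Existence and property 1.}
Let $V=\Lap F$. Applying $\Lap$ to (\ref{sys}), we get $-DV+zA(V-v_0)+BV=0$.
Since $Av_0=0$, this is $DV=(zA+B)V$. By (\ref{key}), $\Pi V=(u,Du)$ for a
solution $u$ of (\ref{equ}). Hence $\Phi_0=Eu$ solves $(\mathfrak{E}_m)$ and is
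holomorphic on $\Sigma_0\times\C^m$. Iterating the first rule in (\ref{rules})
gives, for every $L$,
$$
V=\sum_{n<L}v_nz^{-n}+z^{-L}\Lap F^{(L)}.
$$
Multiplying by $\Pi$, we obtain
\begin{equation}\label{asym}
(u,Du)=\sum_{n<mL}y_nt^{-n}+O(t^{-mL})
\end{equation}
uniformly on strict subsectors. This is property 1, with $\phi_0=\widehat u$.

\medskip\noindent{\em Property 2.}
The values of $\Phi_0$ and $\Phi_0'$ at $x=1$ are entire in $\a$, and
$(\mathfrak{E}_m)$ is linear with coefficients holomorphic on
$\C^\star\times\C^m$.

\medskip\noindent{\em Property 3.}
Insert (\ref{asym}) into $\Phi_0'=\frac m{2x}E\,(Du-qu)$. The result is the
termwise derivative of $E\widehat u$, with leading term
$-\frac m{2x}zE=-x^{\frac m2-1}E$.

\medskip\noindent{\em Uniqueness.}
Two solutions with property 1 tend to $0$ at infinity in
$|\arg x|\le\pi/(2m)$. By Cauchy's inequality, their derivatives tend to $0$
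along the positive axis. Their Wronskian is constant, so it vanishes and they
are proportional. Their ratio tends to $1$, so they are equal. \qed

\medskip

The proof has also produced a formula. Let
$f_k(\zeta,\a)=\sum_{n\ge0}c_{mn+k}\,\zeta^n/n!$ be the first entry of the
$k$-th block of $F$.

\begin{prop}\label{formula}
For all $x\in\Sigma_0$ and all $\a\in\C^m$, with $\alpha=-\frac23\arg z$,
$$
\Phi_0(x,\a)=x^{r(\a)}e^{-S(x,\a)}\sum_{k=0}^{m-1}z^{1-\frac km}
\int_0^{\infty e^{i\alpha}}e^{-z\zeta}f_k(\zeta,\a)\,d\zeta .
$$
\end{prop}

\section{Application to resurgence}\label{sec4}

\subsection{In the variable $z$}

The proof of lemma \ref{borel} applies to every branch of $F$. So each $f_k$
continues along all paths in $\C\setminus\{0,-2\}$, holomorphically in $\a$,
and each branch has polynomial growth as $\zeta\to\infty$ with bounded
argument. In other words, the $m$ series $\sum_nc_{mn+k}z^{-n}$ which make up
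$\phi_0$ are resurgent, and Borel summable in every direction other than $\pi$.

\subsection{In the Green-Liouville variable}

In \cite{DR} these properties are formulated for
$$
Z=\int^x\frac{\sqrt{P_m}-b_0}{x}\,dx=S+O(x^{-1/2}),\qquad
\Psi=\Bigl(\frac{\sqrt{P_m}-b_0}{x}\Bigr)^{1/2}\Phi_0 .
$$
We now transfer them to this setting. We have
$\Psi=(mZ/2)^{-2b_0/m}e^{-Z}\mu$, where
$$
\mu=\gamma u,\qquad
\gamma=x^{-m/4}\bigl(\sqrt{P_m}-b_0\bigr)^{1/2}e^{Z-S}(Z/z)^{2b_0/m}.
$$
Both $\gamma$ and $h=Z/z$ are convergent power series in $1/t$, with constant
term $1$ and coefficients in $\C[\a]$. Hence $\tau=Z^{-1/m}$ is a local
coordinate at $t=\infty$, and $h$ and $\gamma_k=\gamma t^{-k}$ are holomorphic
in a disc around $\tau=0$ which depends only on $K$. Write
$\gamma\widehat u=\sum_{n\ge0}d_nZ^{-n/m}$, with $d_n\in\C[\a]$, and put
$$
G(\xi,\a)=\sum_{n\ge0}\frac{d_n\,\xi^{n/m}}{\Gamma(1+n/m)} .
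$$
The minor of $\gamma\widehat u$, in the terminology of \cite{DR}, is
$\partial G/\partial\xi$.

\begin{prop}
The series $G$ converges near $0$ and continues holomorphically to
$\widetilde{\C\setminus\{0,-2\}}\times\C^m$. Each branch is $O(e^{C|\xi|})$ as
$\xi\to\infty$ with bounded argument, uniformly for $\a\in K$. If
$|\alpha|<\pi$, $|\alpha+\arg Z|<\pi/2$ and $\mathrm{Re}(Ze^{i\alpha})$ is
large, then
$$\mu=Z\int_0^{\infty e^{i\alpha}}e^{-Z\xi}G(\xi,\a)\,d\xi .$$
\end{prop}

\begin{proof}
The substitution $\zeta=h(\tau)\xi$ in proposition \ref{formula} gives
\begin{equation}\label{mu}
\mu=Z\int_0^{\infty e^{i\alpha}}e^{-Z\xi}H(\xi,\tau)\,d\xi,\qquad
H(\xi,\tau)=\sum_{k=0}^{m-1}\gamma_k(\tau)f_k\bigl(h(\tau)\xi\bigr).
\end{equation}
Expand $H=\sum_{l\ge0}H_l(\xi)\tau^l$. Each $H_l$ is a finite combination of
the functions $\xi^jf_k^{(j)}(\xi)$, so it continues wherever $F$ does.
Cauchy's inequality on a small circle in $\tau$ gives
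\begin{equation}\label{Hl}
|H_l(\xi)|\le C^{l+1}(1+|\xi|)^C .
\end{equation}
This holds near the initial point $0$, on compact subsets of the covering, and
on any branch over a region $|\xi|\ge3$ of bounded argument. Here and below,
$C$ depends on the region and on $K$, but not on $l$.

Let $J^0$ be the identity and, for $\lambda>0$, let
$J^\lambda f(\xi)=\Gamma(\lambda)^{-1}\int_0^\xi(\xi-\eta)^{\lambda-1}
f(\eta)\,d\eta$. This operator sends $\xi^n/n!$ to
$\xi^{n+\lambda}/\Gamma(1+n+\lambda)$, and it multiplies Laplace integrals by
$Z^{-\lambda}$. Now $\gamma\widehat u$ is obtained from the Taylor series of
$H$ on replacing $\tau^l\xi^n/n!$ by $Z^{-n-l/m}$. Hence, as formal series,
\begin{equation}\label{G}
G=\sum_{l\ge0}J^{l/m}H_l .
\end{equation}

To continue the terms of (\ref{G}) as $\xi$ moves in $\C\setminus\{0,-2\}$,
deform the initial segment $[0,\xi]$ by a smooth isotopy of $\C$ which is the
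identity near $0$ and $-2$, and complex affine near the moving endpoint. The
contour remains a simple arc avoiding $-2$, and it is the same for all $l$. To
go from a point $\xi_0$ with $|\xi_0|=5$ to points $|\xi|\ge5$ of bounded
argument, use $\eta\mapsto\eta\,(\xi/\xi_0)^{\chi(|\eta|)}$, where $\chi$ is
smooth, nondecreasing, $0$ on $[0,3]$ and $1$ on $[4,\infty)$. For $\xi$ in
such a region, or in a compact set, (\ref{Hl}) holds along the contour,
$|\eta|\le C(1+|\xi|)$ there, and
$\int|\xi-\eta|^{1/m-1}|d\eta|\le C(1+|\xi|)^2$. Therefore
$$
|J^{l/m}H_l(\xi)|\le\frac{C^{l+1}(1+|\xi|)^{C+l/m}}{\Gamma(l/m)}
\qquad(l\ge1).
$$
The same bound holds for $|\xi|\le1$ with straight contours, and there the
terms are holomorphic in $\xi^{1/m}$. So (\ref{G}) converges locally uniformly,
and the sum of the moduli of its terms is $O(e^{C|\xi|})$. This proves the
first two assertions. It also allows us to take the Laplace integral of
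(\ref{G}) term by term, which gives (\ref{mu}).
\end{proof}

These are the analytic properties from which \cite[\S 3.2]{DR} derives the
formulas for the alien derivatives, by a formal argument that we do not repeat.

\appendix

\section{Comparison with special functions}\label{secA}

We keep the notation $\nu^2=1+4a_m$. In both examples, the identification with
a special function follows from the uniqueness in theorem \ref{main}, and it
agrees with \cite[Appendix A]{DR}.

\subsection{Example 1: the modified Bessel equation}

For $m=1$ we have $z=2\sqrt x$, $p=2z+1$ and $g=\nu^2-\frac14$. Recurrence
(\ref{rec}) becomes $2nc_n=\bigl(\nu^2-(n-\frac12)^2\bigr)c_{n-1}$. Thus
$$
f_0={}_2F_1\Bigl(\frac12+\nu,\frac12-\nu;1;-\frac\zeta2\Bigr),\qquad
\Phi_0=\frac2{\sqrt\pi}\sqrt x\,K_\nu(2\sqrt x).
$$

\subsection{Example 2: the Whittaker equation}

For $m=2$ we have $z=x$, $p=2z+a_1+1$ and $g=\frac14(\nu^2-(a_1+1)^2)$.
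Recurrence (\ref{rec}) becomes
$8nc_{2n}=\bigl(\nu^2-(2n-1+a_1)^2\bigr)c_{2n-2}$. Thus $f_1=0$ and
$$
f_0={}_2F_1\Bigl(\frac{1+a_1+\nu}2,\frac{1+a_1-\nu}2;1;-\frac\zeta2\Bigr),
\qquad \Phi_0=2^{a_1/2}\,W_{-a_1/2,\,\nu/2}(2x).
$$

\end{document}
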